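\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\li}{\mathtt{i}}
\newcommand{\lj}{\mathtt{j}}
\newcommand{\lk}{\mathtt{k}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\qvar}[2]{\|#1\|_{q\text{-var};#2}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

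\begin{document}

\title{Lifting Gaussian Processes to Rough Paths\\ by Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gassiat and Klose proved that a Gaussian process with independent components has a
canonical rough path lift if its Cameron--Martin space has controlled complementary
Young regularity. We give an elementary proof of their theorem. Up to level three,
every iterated integral is either a power of an increment or the integral of an explicit
process against a component independent of it. After conditioning, the hypothesis
bounds the Riemann sums of that integral directly. The argument needs no Malliavin
calculus, hypercontractivity or translation of rough paths, and one estimate gives both
the moment bounds and the convergence of approximations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

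To apply Lyons's theory of rough paths~\cite{Lyo98} to a random signal, one must first
construct its iterated integrals; see the books~\cite{FV10b,FH20}. For Gaussian signals,
the classical criteria of Coutin and Qian~\cite{CQ02} and of Friz and
Victoir~\cite{FV10a} are conditions on the covariance. Gassiat and Klose~\cite{GK23}
found a criterion on the Cameron--Martin space instead, which they named
\emph{controlled complementary Young regularity}~(cCYR).

Their proof applies the Poincar\'e inequality on Wiener space to each iterated integral.
The Malliavin derivative is bounded by Young translation of rough paths, the mean is
computed with Wick's formula, and hypercontractivity and Kolmogorov's criterion close an
induction on the level. A second induction of this kind bounds the distance between two
lifts and shows that approximations converge.

In this note we prove their result, Theorem~\ref{thm:main} below, from two observations.
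First, cCYR says by duality that a linear combination $\sum_l a_l Y_{I_l}$ of increments
of one component is bounded in $L^2$ by an $\ell^{q'}$ norm of its coefficients. By
conditioning, the coefficients may be random, provided that they are independent of~$Y$.
Second, every iterated integral of length at most three which is not a power of an
increment is a limit of sums of exactly this kind, with explicit coefficients. Halving
the mesh then produces a geometric series, whose convergence is the condition
$1/q+\alpha>1$. There is no induction, and the only property of Gaussian variables
used in the estimates is that their moments are determined by their variance.

No separate distance estimate is needed either. The Riemann sums converge uniformly over
all the processes in question, and each sum involves finitely many values of the path.
Hence pointwise convergence of the processes implies convergence of their lifts. This
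covers mollifications as well as piecewise linear and Karhunen--Lo\`eve approximations.
We do not address the further results of~\cite{GK23}, such as the optimal rates of
convergence.

Several ingredients are borrowed. The idea of bounding a variance by testing against
Cameron--Martin paths with cCYR comes from~\cite{GK23}; Lemma~\ref{lem:gauss} rests on
the linear case, in which the Poincar\'e inequality is an identity. Friz and
Victoir~\cite{FV10a} already exploit the independence of the components word by word,
in combination with two-dimensional Young estimates for the covariance. Duality is also
how Cameron--Martin embeddings are derived from covariance bounds
in~\cite{FV10a,FGGR16}. The refinement of Riemann sums goes back to Young~\cite{You36}
and underlies the sewing lemma~\cite{Gub04,FdLP06}, and Lemma~\ref{lem:chain} is the
standard chaining step of Kolmogorov's criterion~\cite[Sec.~3.1]{FH20}. Our contribution
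is to notice that these elementary tools suffice.

\section{Preliminaries and main result}

We fix notation and prove three short lemmas, and then turn to the theorem.

\subsection{Notation and preliminary results}

Paths are defined on $[0,T]$. For an interval $I=[s,t]$ we write $|I|=t-s$ and
$x_I=x_{s,t}=x_t-x_s$. The $q$-variation $\qvar{h}{[s,t]}$ is the supremum of
$(\sum_l|h_{I_l}|^q)^{1/q}$ over finite families of intervals $I_l\subset[s,t]$ with
disjoint interiors. The norm of $L^r(\P)$ is denoted by $\|\cdot\|_r$, and $A\lesssim B$
means $A\le CB$ for a constant $C$ whose dependence is specified where it is used.

\paragraph*{Gaussian analysis.}
All Gaussian processes are centred and have continuous paths. Let $Y$ be a real-valued
one, and let $\cW$ be the closed linear span of the $Y_t$ in $L^2(\P)$. For
$Z\in L^2(\P)$ put $h^Z_t:=\E[ZY_t]$. The \emph{Cameron--Martin space} of $Y$ is
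$\cH=\{h^Z:Z\in\cW\}$, with norm $\|h^Z\|_{\cH}=\|Z\|_2$ for $Z\in\cW$. The process $Y$
satisfies \emph{cCYR}, with exponents $q\ge1$, $\alpha>0$ and constant $K$, if
\begin{equation}\label{eq:ccyr}
  \qvar{h}{[s,t]}\le K(t-s)^\alpha\|h\|_{\cH}
  \qquad\text{for all }h\in\cH,\ 0\le s\le t\le T.
\end{equation}
Projecting $Z$ onto $\cW$ does not change $h^Z$, so this is equivalent to
\begin{equation}\label{eq:ccyrZ}
  \qvar{h^Z}{[s,t]}\le K(t-s)^\alpha\|Z\|_2
  \qquad\text{for all }Z\in L^2(\P),\ 0\le s\le t\le T.
\end{equation}
Let $c_r$ be the $L^r$ norm of a standard normal variable.

\begin{lemma}\label{lem:gauss}
Let $Y$ satisfy~\eqref{eq:ccyr} with $q>1$, and let $q'=q/(q-1)$. Let
$I_1,\dots,I_N\subset[s,t]$ be intervals with disjoint interiors, and let
$a=(a_1,\dots,a_N)$ be a random vector independent of $Y$. Then, for $q'\le r<\infty$,
\[
  \Big\|\sum_{l=1}^N a_lY_{I_l}\Big\|_r
  \le c_rK(t-s)^\alpha\,N^{1-1/q}\max_l\|a_l\|_r .
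\]
\end{lemma}

\begin{proof}
Suppose first that $a$ is deterministic, and let $Z=\sum_l a_lY_{I_l}$. By H\"older's
inequality and~\eqref{eq:ccyrZ},
\[
  \|Z\|_2^2=\sum_l a_l\,h^Z_{I_l}\le |a|_{\ell^{q'}}\,K(t-s)^\alpha\|Z\|_2 .
\]
Since $Z$ is Gaussian, $\|Z\|_r=c_r\|Z\|_2\le c_rK(t-s)^\alpha|a|_{\ell^{q'}}$. For random
$a$, apply this conditionally on $a$ and take $L^r$ norms. The triangle inequality in
$L^{r/q'}$ gives $\big\||a|_{\ell^{q'}}\big\|_r\le N^{1/q'}\max_l\|a_l\|_r$, which is the
claim.
\end{proof}

With $N=1$ and $a_1=1$ we get in particular
\begin{equation}\label{eq:level1}
  \|Y_{s,t}\|_r\le c_rK(t-s)^\alpha .
\end{equation}
For $\alpha>1$ this forces $Y$ to be constant in time, so we assume throughout that
$\alpha\le1$.

\paragraph*{Signatures and rough paths.}
A \emph{word} $\w=\li_1\cdots\li_m$ is a string of letters from $\{1,\dots,d\}$, and
$|\w|=m$ is its length. Unless stated otherwise, $1\le|\w|\le3$. The \emph{signature}
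$S(x)$ of a smooth path $x\colon[0,T]\to\R^d$ is the family
\[
  S^\w_{s,t}(x):=\int_{s<u_1<\dots<u_m<t}\dif x^{\li_1}_{u_1}\cdots\dif x^{\li_m}_{u_m}.
\]
It is continuous in $(s,t)$. Splitting the domain of integration gives \emph{Chen's
identity}: if $I_1,\dots,I_L$ are consecutive intervals with union $[s,t]$, then
\begin{equation}\label{eq:chen}
  S^\w_{s,t}(x)=\sum_{\w=\w_1\cdots\w_k}\ \sum_{l_1<\dots<l_k}
  S^{\w_1}_{I_{l_1}}(x)\cdots S^{\w_k}_{I_{l_k}}(x),
\end{equation}
where the first sum runs over the ways of cutting $\w$ into non-empty words.

We call a continuous path \emph{regular} if it has finite $p$-variation for some $p<2$.
For such paths, integrals are limits of Riemann sums and are continuous in $p$-variation
(\cite{You36}, \cite[Ch.~6]{FV10b}). The definition of $S(x)$ and identities between
iterated integrals therefore extend from smooth to regular paths. This generality is
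only needed in Section~\ref{sec:kl}; elsewhere, piecewise smooth paths are enough.

For families $\bx=(\bx^\w_{s,t})$ and $\by=(\by^\w_{s,t})$, set
\begin{equation}\label{eq:rho}
  \rho_\beta[\bx,\by]:=\max_{\w}\ \sup_{0\le s<t\le T}
  \frac{|\bx^\w_{s,t}-\by^\w_{s,t}|}{(t-s)^{\beta|\w|}},
  \qquad \tn{\bx}_\beta:=\rho_\beta[\bx,0].
\end{equation}
For $\beta\in(\frac14,1)$, the space $\cC^\beta_g$ of \emph{geometric $\beta$-H\"older
rough paths} is the closure under $\rho_\beta$ of the signatures of smooth paths. It is
complete and separable. Three levels determine all the others in this range; see
Remark~\ref{rem:levels}.

\begin{lemma}\label{lem:words}
Let $x$ be regular and $s<t$. If $\w=\li\cdots\li$, then
$S^\w_{s,t}(x)=(x^\li_{s,t})^{|\w|}/|\w|!$. Every other word of length at most three
appears in the table
\[
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{c|cccc}
    \w & \li\lj & \li\li\lj & \lj\li\li & \li\lj\lk\\ \hline
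    f_u & \ x^\li_{s,u}\ & \ \frac12(x^\li_{s,u})^2\ & \ \frac12(x^\li_{u,t})^2\
        & \ x^\li_{s,u}\,x^\lk_{u,t}
  \end{array}
\]
with $\li\ne\lj$ and $\lk\ne\lj$ (possibly $\li=\lk$), and then
$S^\w_{s,t}(x)=\int_s^t f_u\dif x^\lj_u$. In particular, the integrand does not involve
the component $x^\lj$.
\end{lemma}

\begin{proof}
The first formula is the chain rule. In a non-constant word of length three, the middle
letter equals the first one, or the last one, or neither, so the table is complete. For
the second formula, fix the time $u$ attached to the letter $\lj$ and integrate out the
other times.
\end{proof}

Let $\cD$ be the set of dyadic intervals $[(l-1)2^{-m}T,\,l2^{-m}T]$, where $m\ge0$ and
$1\le l\le2^m$. We write $\delta_\beta[x,y]$ for the quantity obtained from
$\rho_\beta[S(x),S(y)]$ by restricting the supremum in~\eqref{eq:rho} to $[s,t]\in\cD$.

\begin{lemma}\label{lem:chain}
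Let $x,y$ be regular paths with $M:=1+\delta_\beta[x,0]+\delta_\beta[y,0]<\infty$. Then
\[
  \rho_\beta[S(x),S(y)]\lesssim M^2\,\delta_\beta[x,y],
\]
with a constant depending only on $\beta$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider dyadic points $s<t$. The maximal intervals
$I_1,\dots,I_L\in\cD$ contained in $[s,t]$ partition it, and no length occurs more than
twice among them. Hence $\sum_l|I_l|^\gamma\le2(1-2^{-\gamma})^{-1}(t-s)^\gamma$ for every
$\gamma>0$. Now subtract the identities~\eqref{eq:chen} for $x$ and $y$. Each product has
$k\le3$ factors. Exchanging them one at a time, we see that corresponding products
differ by at most
\[
  3M^2\,\delta_\beta[x,y]\ |I_{l_1}|^{\beta|\w_1|}\cdots|I_{l_k}|^{\beta|\w_k|}.
\]
Summing over $l_1,\dots,l_k$ gives a constant times
$M^2\delta_\beta[x,y]\,(t-s)^{\beta|\w|}$.
\end{proof}

\subsection{Main result}

Given $q$ and $\alpha$, let $\cG(K)$ be the class of $\R^d$-valued Gaussian processes
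whose components are independent and satisfy~\eqref{eq:ccyr}. A sequence $(X^{(n)})$ is
an \emph{admissible approximation} of $X$ if the $X^{(n)}$ have regular paths, all belong
to $\cG(K')$ for one $K'<\infty$, and $X^{(n)}_t\to X_t$ in probability for each $t$.
The following is the main theorem of~\cite{GK23}. Part~(ii) spells out the sense in
which the lift is canonical.

\begin{theorem}\label{thm:main}
Let $q\ge1$ and $\alpha>\frac14$ satisfy $\frac1q+\alpha>1$, and let $X\in\cG(K)$. Then
there is a random family $\bX$ with first level $\bX^\li_{s,t}=X^\li_{s,t}$ such that, for
all $\beta\in(\frac14,\alpha)$ and $r\in[1,\infty)$, the following hold.
\begin{enumerate}
  \item[(i)] Almost surely $\bX\in\cC^\beta_g$, and
  $\big\|\,\tn{\bX}_\beta\big\|_r\le C$, where $C=C(K,q,\alpha,\beta,r,d,T)$.
  \item[(ii)] Admissible approximations of $X$ exist, and each of them satisfies
  \[
    \lim_{n\to\infty}\big\|\rho_\beta[S(X^{(n)}),\bX]\big\|_r=0 .
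  \]
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~\eqref{eq:ccyr} persists when $q$ is increased, so we may assume that $q>1$
and still $\theta:=\frac1q+\alpha-1>0$. It is enough to treat large $r$, and we take
$r\ge q'$ with $r(\alpha-\beta)>1$. Implicit constants depend only on the parameters
listed in~(i), with $K'$ in place of $K$ when we deal with an admissible approximation.

\medskip\noindent\emph{Step 1: Riemann sums.}
Fix $\w$ and $s<t$. We claim that there are polynomials $R_m$, $m\ge0$, each in finitely
many values of the path, such that every $Y\in\cG(K)$ with regular paths satisfies
\begin{equation}\label{eq:key}
  \|S^\w_{s,t}(Y)\|_r\lesssim(t-s)^{\alpha|\w|},
  \qquad
  \|S^\w_{s,t}(Y)-R_m(Y)\|_r\lesssim2^{-m\theta}(t-s)^{\alpha|\w|}.
\end{equation}
If $\w=\li\cdots\li$, take $R_m(Y)=(Y^\li_{s,t})^{|\w|}/|\w|!$ and use~\eqref{eq:level1}.
Otherwise, Lemma~\ref{lem:words} gives $S^\w_{s,t}(Y)=\int_s^tf_u\dif Y^\lj_u$ with $f$
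independent of $Y^\lj$. Since $f_u$ is a multiple of a product of $|\w|-1$ increments,
\eqref{eq:level1} and the Cauchy--Schwarz inequality give, for $s\le u\le v\le t$,
\[
  \|f_u\|_r\lesssim(t-s)^{\alpha(|\w|-1)},
  \qquad
  \|f_{u,v}\|_r\lesssim(t-s)^{\alpha(|\w|-2)}(v-u)^\alpha .
\]
Divide $[s,t]$ into $2^m$ equal intervals $[u,v]$, and put
$R_m(Y):=\sum_{[u,v]}f_u\,Y^\lj_{u,v}$. With $\bar u=(u+v)/2$, we have
\[
  R_0(Y)=f_s\,Y^\lj_{s,t},
  \qquad
  R_{m+1}(Y)-R_m(Y)=\sum_{[u,v]}f_{u,\bar u}\,Y^\lj_{\bar u,v}.
\]
Lemma~\ref{lem:gauss} applies to both expressions. It gives
$\|R_0(Y)\|_r\lesssim(t-s)^{\alpha|\w|}$ and
\[
  \|R_{m+1}(Y)-R_m(Y)\|_r
  \lesssim(t-s)^\alpha\cdot2^{m(1-1/q)}\cdot2^{-m\alpha}(t-s)^{\alpha(|\w|-1)}
  =2^{-m\theta}(t-s)^{\alpha|\w|}.
\]
As $R_m(Y)\to S^\w_{s,t}(Y)$ pathwise, summing this geometric series
proves~\eqref{eq:key}.

\medskip\noindent\emph{Step 2: convergence at fixed times.}
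Let $(X^{(n)})$ be an admissible approximation. For fixed $m$, the variables
$R_m(X^{(n)})$ converge to $R_m(X)$ in probability. They are bounded in $L^{2r}$ by
Step~1, so they converge in $L^r$. By~\eqref{eq:key},
\[
  \limsup_{n,n'\to\infty}\big\|S^\w_{s,t}(X^{(n)})-S^\w_{s,t}(X^{(n')})\big\|_r
  \lesssim2^{-m\theta}
\]
for every $m$. The left-hand side is therefore zero.

\medskip\noindent\emph{Step 3: H\"older norms.}
Bounding a supremum by a sum, we have
\[
  \E\,\delta_\beta[X^{(n)},X^{(n')}]^r
  \le\sum_{\w}\sum_{I\in\cD}
  \frac{\|S^\w_I(X^{(n)})-S^\w_I(X^{(n')})\|_r^r}{|I|^{\beta|\w|r}} .
\]
By~\eqref{eq:key}, each term is $\lesssim|I|^{(\alpha-\beta)r}$, which is summable over
$\cD$ because $(\alpha-\beta)r>1$. By Step~2 and dominated convergence, the sum tends to
zero as $n,n'\to\infty$. The same bound with the zero path in place of $X^{(n')}$ gives
$\E\,\delta_\beta[X^{(n)},0]^r\lesssim1$. Both facts hold for all large $r$, so
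Lemma~\ref{lem:chain} and H\"older's inequality yield
\begin{equation}\label{eq:cauchy}
  \sup_n\big\|\,\tn{S(X^{(n)})}_\beta\big\|_r\lesssim1,
  \qquad
  \lim_{n,n'\to\infty}\big\|\rho_\beta[S(X^{(n)}),S(X^{(n')})]\big\|_r=0 .
\end{equation}

\medskip\noindent\emph{Step 4: the lift.}
Extend paths to $\R$ by their values at $0$ and $T$. Choose a smooth, compactly supported
probability density $\varphi$, and let $X^{(n)}_t:=\int\varphi(u)X_{t-u/n}\dif u$. These
Gaussian processes have smooth paths and independent components, and they converge
pointwise to $X$. Mollifying a component replaces $h^Z$ by an average of its translates.
Each translate obeys the bound in~\eqref{eq:ccyrZ}, and hence so does the average. Thus
$(X^{(n)})$ is admissible with $K'=K$.

By~\eqref{eq:cauchy} and completeness, $S(X^{(n)})$ converges in $L^r$ to a random element
$\bX$ of $\cC^\beta_g$ which satisfies the bound in~(i). Each $\bX^\w_{s,t}$ is the limit
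in probability of $S^\w_{s,t}(X^{(n)})$ and is continuous in $(s,t)$. So $\bX$ does not
depend on $\beta$ or $r$, and its first level consists of the increments of $X$. Finally,
interlacing any admissible approximation with the mollified one gives an admissible
approximation, to which~\eqref{eq:cauchy} applies. This proves~(ii).
\end{proof}

\begin{remark}\label{rem:levels}
As in~\cite{GK23}, levels above three come from Lyons's extension
theorem~\cite[Thms.~2.2.1 and~2.2.2]{Lyo98}. For $\beta>\frac14$, it extends a
three-level family $\bx$ with $\tn{\bx}_\beta<\infty$ that obeys Chen's identity to any
finite number of levels, in the unique way that preserves these two properties. The
extension is continuous, its norm is bounded by a polynomial in $\tn{\bx}_\beta$, and it
takes signatures to signatures. Hence (i) and (ii) remain true with any finite number of
levels, and then also for $0<\beta\le\frac14$.
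\end{remark}

\begin{remark}
The lift is explicit. Letting $n\to\infty$ in~\eqref{eq:key} for the mollified processes
shows that $\bX^\w_{s,t}=\lim_mR_m(X)$ in every $L^r$. In other words, the formulas of
Lemma~\ref{lem:words} hold for $\bX$, with the integrals read as limits of dyadic Riemann
sums. We also get $\|\bX^\w_{s,t}\|_r\lesssim(t-s)^{\alpha|\w|}$, with no loss in the
exponent. The assumption $\alpha>\frac14$ serves only to limit the length of the words to
three: in the word $\li\li\lj\lj$, no letter occurs exactly once.
\end{remark}

\section{Applications}

We check that the two approximation schemes of~\cite[Sec.~3.1]{GK23} are admissible. In
particular, $\bX$ is the same lift as the one constructed there. Throughout, $X$, $\bX$,
$\beta$ and $r$ are as in Theorem~\ref{thm:main}.

\subsection{Piecewise linear approximations}

For a partition $D=\{t_l\}$ of $[0,T]$ with mesh $|D|$, let $x^D$ be the piecewise linear
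interpolation of a path $x$ along $D$.

\begin{corollary}
We have $\|\rho_\beta[S(X^D),\bX]\|_r\to0$ as $|D|\to0$.
\end{corollary}

\begin{proof}
The processes $X^D$ have regular paths and independent components, and they converge
pointwise to $X$. It remains to show that $X^D\in\cG(3K)$. Interpolating a component
replaces $h=h^Z$ by $h^D$, so we verify the bound in~\eqref{eq:ccyrZ} for $h^D$
(compare~\cite[Prop.~5.20]{FV10b}). If $[s,t]$ lies in one interval $J$ of $D$, then,
since $\alpha\le1$,
\[
  \qvar{h^D}{[s,t]}=\frac{t-s}{|J|}\,|h_J|\le K(t-s)^\alpha\|Z\|_2 .
\]
Next let $s,t\in D$. For $\lambda\in(0,1)$, let $\tau_\lambda$ send $u\in[t_l,t_{l+1}]$ to
$t_{l+1}$ if $u-t_l>\lambda(t_{l+1}-t_l)$, and to $t_l$ otherwise. This map is
non-decreasing and fixes $D$, and $h^D=\int_0^1h\circ\tau_\lambda\dif\lambda$. Therefore
$\qvar{h^D}{[s,t]}\le\qvar{h}{[s,t]}\le K(t-s)^\alpha\|Z\|_2$. A general interval splits
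into at most three intervals of these two kinds.
\end{proof}

\subsection{Karhunen--Lo\`eve approximations}\label{sec:kl}

For each $\li$, choose an orthonormal basis $(\gamma^\li_l)_l$ of the closed linear span
of the variables $X^\li_t$. The paths $e^\li_l(t):=\E[\gamma^\li_lX^\li_t]$ then form an
orthonormal basis of the Cameron--Martin space of $X^\li$. Let $X^{[N]}$ be the process
with components $\sum_{l\le N}\gamma^\li_le^\li_l$.

\begin{corollary}
We have $\|\rho_\beta[S(X^{[N]}),\bX]\|_r\to0$ as $N\to\infty$.
\end{corollary}

\begin{proof}
The components of $X^{[N]}$ are independent. By~\eqref{eq:ccyr}, their paths have finite
$q$-variation and are $\alpha$-H\"older. They are regular, because $\frac1q+\alpha>1$
implies $\min(q,1/\alpha)<2$. The $\li$-th component at time $t$ equals $\Pi_NX^\li_t$,
where $\Pi_N$ is the orthogonal projection onto the span of the $\gamma^\li_l$ with
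$l\le N$. It thus converges to $X^\li_t$ in $L^2$. Finally,
$\E[Z\,\Pi_NX^\li_t]=\E[(\Pi_NZ)X^\li_t]$ and $\|\Pi_NZ\|_2\le\|Z\|_2$, so
$X^{[N]}\in\cG(K)$ by~\eqref{eq:ccyrZ}.
\end{proof}

\begin{thebibliography}{FGGR16}

\bibitem[CQ02]{CQ02}
L.~Coutin and Z.~Qian.
Stochastic analysis, rough path analysis and fractional Brownian motions.
\emph{Probab. Theory Related Fields} 122 (2002), 108--140.

\bibitem[FdLP06]{FdLP06}
D.~Feyel and A.~de La Pradelle.
Curvilinear integrals along enriched paths.
\emph{Electron. J. Probab.} 11 (2006), 860--892.

\bibitem[FGGR16]{FGGR16}
P.~K. Friz, B.~Gess, A.~Gulisashvili and S.~Riedel.
The Jain--Monrad criterion for rough paths and applications to random Fourier series and
non-Markovian H\"ormander theory.
\emph{Ann. Probab.} 44 (2016), 684--738.

\bibitem[FH20]{FH20}
P.~K. Friz and M.~Hairer.
\emph{A Course on Rough Paths}. Second edition, Springer, 2020.

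\bibitem[FV10a]{FV10a}
P.~K. Friz and N.~Victoir.
Differential equations driven by Gaussian signals.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 369--413.

\bibitem[FV10b]{FV10b}
P.~K. Friz and N.~Victoir.
\emph{Multidimensional Stochastic Processes as Rough Paths}.
Cambridge University Press, 2010.

\bibitem[GK23]{GK23}
P.~Gassiat and T.~Klose.
Gaussian rough paths lifts via complementary Young regularity.
arXiv:2311.04312, 2023.

\bibitem[Gub04]{Gub04}
M.~Gubinelli.
Controlling rough paths.
\emph{J. Funct. Anal.} 216 (2004), 86--140.

\bibitem[Lyo98]{Lyo98}
T.~J. Lyons.
Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem[You36]{You36}
L.~C. Young.
An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
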